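\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{\bf An elementary justification of the coupled-mode approximation
for gap solitons in a small periodic potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gap solitons of the one-dimensional Gross--Pitaevskii equation with a
small periodic potential are described at leading order by homoclinic
orbits of a coupled-mode system. Pelinovsky and Schneider proved this by
Lyapunov--Schmidt reductions in Fourier space. We give a short proof of
their theorem from Gronwall's inequality, Taylor's formula and the
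intermediate value theorem. The soliton is found by shooting in one real
parameter, and the equation is never linearized at the homoclinic orbit.
The proof also improves the error bound from $\epsilon^{5/6}$ to
$\epsilon^{3/2}$ and gives exponential decay.
\end{abstract}

\section{Introduction}

A periodic medium with a cubic nonlinearity can carry localized standing
waves at frequencies where linear waves do not propagate. Such waves,
called gap solitons, occur in optical gratings and in Bose--Einstein
condensates. In one dimension, separation of the time variable in the
Maxwell or Gross--Pitaevskii equation leads to the elliptic problem
\begin{equation}
\label{stationary}
U'' + \omega^2 U + \epsilon W(x) U = \sigma |U|^2 U, \qquad x \in \mathbb{R},
\end{equation}
with real parameters $\omega^2$, $\sigma$ and $\epsilon>0$. Variational
methods give localized solutions in the spectral gaps \cite{Pankov}. We
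are concerned with their shape for small $\epsilon$, for the following
class of potentials.

\begin{assumption}
\label{assumption-potential}
The function $W$ is real-valued, smooth, even and $2\pi$-periodic. Its
Fourier coefficients
$w_{2m} = \frac{1}{2\pi}\int_0^{2\pi} W(x) e^{-imx}\,dx$,
which are then real, satisfy $w_0=0$.
\end{assumption}

Let $\omega^2 = \frac{n^2}{4} + \epsilon\Omega$ with $n \in \mathbb{N}$.
The formal substitution
$U \approx \sqrt{\epsilon}\,[a(y) e^{inx/2} + b(y) e^{-inx/2}]$ with
$y=\epsilon x$ produces the coupled-mode system
\begin{equation}
\label{cme}
\left\{
\begin{array}{rcl}
i n a' + \Omega a + w_{2n} b &=& \sigma (|a|^2 + 2|b|^2) a, \\
-i n b' + \Omega b + w_{2n} a &=& \sigma (2|a|^2 + |b|^2) b.
\end{array}
\right.
\end{equation}
Its spectral gap is $|\Omega|<|w_{2n}|$. In the gap we put
$\kappa = \frac1n \sqrt{w_{2n}^2-\Omega^2}$.

\begin{definition}
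\label{definition-orbit}
A {\em reversible homoclinic orbit} is a non-zero solution of
\eqref{cme} which tends to zero as $|y|\to\infty$ and has the symmetries
$b(y) = \bar a(y) = a(-y)$.
\end{definition}

For $\sigma>0$ and $w_{2n}>0$, the classical example \cite{SS} is
\begin{equation}
\label{explicit}
a(y) = \sqrt{\frac{2}{3\sigma}}\;
\frac{n\kappa}{\sqrt{w_{2n}-\Omega}\,\cosh \kappa y
+ i \sqrt{w_{2n}+\Omega}\,\sinh \kappa y}.
\end{equation}
We denote the corresponding approximate solution of \eqref{stationary} by
\[
U_{\rm app}(x) = \sqrt{\epsilon}\left[ a(\epsilon x) e^{inx/2}
+ \bar a(\epsilon x) e^{-inx/2} \right],
\]
and we use the Fourier transform and the weighted norms of \cite{PS}:
\[
\hat U(k) = \frac{1}{\sqrt{2\pi\epsilon}} \int_{\mathbb{R}} U(x) e^{-ikx}\,dx,
\qquad
\|\hat U\|_{L^1_q(\mathbb{R})} = \int_{\mathbb{R}} (1+k^2)^{q/2} |\hat U(k)|\,dk .
\]
We prove the following result.

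\begin{theorem}
\label{theorem-main}
Suppose that Assumption \ref{assumption-potential} holds and that
$\omega^2 = \frac{n^2}{4}+\epsilon\Omega$ with $n\in\mathbb{N}$ and
$|\Omega|<|w_{2n}|$. Let $(a,\bar a)$ be a reversible homoclinic orbit of
\eqref{cme}, and let $0<\mu<\kappa$. There are constants $\epsilon_0,C>0$
such that, for every $\epsilon\in(0,\epsilon_0)$, problem
\eqref{stationary} has a non-trivial, real-valued, even solution $U$ with
\begin{equation}
\label{main-bound}
|U(x) - U_{\rm app}(x)| \le C \epsilon^{3/2} e^{-\mu\epsilon|x|},
\qquad x\in\mathbb{R}.
\end{equation}
The solution is a Schwartz function. In particular, it is continuous, it
tends to zero at infinity, and $\hat U \in L^1_q(\mathbb{R})$ for all
$q\ge0$.
\end{theorem}

\begin{corollary}
\label{corollary-norms}
For all $m\in\mathbb{N}$ and $q\ge0$, this solution satisfies
\[
\|U-U_{\rm app}\|_{H^m(\mathbb{R})} \le C_m\, \epsilon, \qquad
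\|\hat U-\hat U_{\rm app}\|_{L^1_q(\mathbb{R})} \le C_q\, \epsilon^{1/2},
\]
with constants independent of $\epsilon$.
\end{corollary}

Theorem \ref{theorem-main} contains the main theorem of Pelinovsky and
Schneider \cite[Theorem 2]{PS}, in which the right-hand side of
\eqref{main-bound} is $C\epsilon^{5/6}$. (The factor $\sqrt\epsilon$ in
their statement presupposes $\epsilon>0$. The case $\epsilon<0$ reduces
to this one on reversing the signs of $\epsilon$, $\Omega$ and $W$.)
Corollary \ref{corollary-norms} improves the bound $C\epsilon^{1/3}$ in
$L^1_q(\mathbb{R})$ which appears in their proof. Their separate results
on periodic and anti-periodic solutions are not considered here.

The proof in \cite{PS} cuts $\hat U$ into three pieces and eliminates the
non-resonant piece by the Implicit Function Theorem. What remains is a
singular perturbation of \eqref{cme}. It is solved by a second application
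of that theorem, which needs the spectral analysis of a linearized Dirac
operator from \cite{ChPel}. Reductions of this type were later developed
for two-dimensional potentials \cite{DPS,DU}. Recently they were applied
to gaps opened at a Dirac point of a finite one-dimensional potential
\cite{BDDT}, with an $H^2$ error of the same order as in Corollary
\ref{corollary-norms}.

Our proof belongs to another line of work, in which gap solitons are
homoclinic orbits of a planar period map \cite{AKS,AKZ}. The closest
argument that we know is due to Malomed, Wagenknecht and Yagasaki
\cite[Section 4.1]{MWY}, following \cite{YMMWC}, and concerns a related
model of Bragg supergratings. They use the averaging theorem
\cite[Theorem 4.1.1]{GH} to place the stable and unstable manifolds of
the period map near those of the averaged flow, and they conclude by area
preservation or reversibility. The analytical work there is done by the
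cited theorem, which rests on a near-identity transformation and on
invariant manifold theory for maps whose multipliers tend to one (see
\cite{FS,FoS} for such maps).

The proof below uses no invariant manifolds, no near-identity
transformation, no fixed-point theorem and no non-degeneracy result for
the homoclinic orbit. These are replaced by one algebraic identity,
\eqref{identity}, which says that the equation for $1/a$ is linear up to a
term proportional to the energy. Hence only the energy has to be kept
small, and this can be done by choosing one real initial value. The other
ingredients are classical: van der Pol's amplitude variable, the
comparison of a period map with an Euler step (cf.\ \cite{FS}), shooting
by nested intervals in the spirit of Wa\.zewski \cite{Waz}, and
reflection of a solution on the half-line (used for gap solitons in
\cite{AGL}, for example).

Section 2 computes the period map and records the identity. Section 3
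contains the shooting argument and the proofs of Theorem
\ref{theorem-main} and Corollary \ref{corollary-norms}. Section 4 extends
the result to odd solitons and to non-smooth potentials.

\section{Period map for real-valued solutions}

We write $w=w_{2n}$ and $\delta = 2\pi\epsilon$, so that $\delta$ is the
period of the potential in the variable $y$. All constants, including
those implied by ${\rm O}(\cdot)$, are independent of $\epsilon$ and of
the variables $x$, $y$, $z$, $j$ below.

For real-valued $U=\sqrt\epsilon\,u$, problem \eqref{stationary} reads
\begin{equation}
\label{u-equation}
u'' + \frac{n^2}{4} u = -\epsilon \left( \Omega + W(x) - \sigma u^2 \right) u .
\end{equation}
We replace $(u,u')\in\mathbb{R}^2$ by $A\in\mathbb{C}$ through the
invertible change of variables
\begin{equation}
\label{amplitude}
A = \Big( \frac u2 - \frac{i u'}{n} \Big) e^{-inx/2}, \qquad
u = 2\,{\rm Re}\,(A e^{inx/2}), \quad u' = -n\,{\rm Im}\,(A e^{inx/2}).
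\end{equation}
Since $A' = -\frac in (u''+\frac{n^2}{4}u)\, e^{-inx/2}$, equation
\eqref{u-equation} is equivalent to
\begin{equation}
\label{A-equation}
A' = \epsilon F(x,A), \qquad
F(x,z) = \frac in \left( \Omega + W(x) - \sigma |z+\bar z e^{-inx}|^2 \right)
(z+\bar z e^{-inx}),
\end{equation}
where $F$ is $2\pi$-periodic in $x$. The mean values in $x$ of
$W(x)(z+\bar z e^{-inx})$ and of $|z+\bar z e^{-inx}|^2(z+\bar z e^{-inx})$
are $w\bar z$ and $3|z|^2z$. Therefore the mean value of $F$ is
\[
f(z) = \Lambda z - \frac{3i\sigma}{n}|z|^2 z, \qquad \mbox{where} \quad
\Lambda z = \frac in (\Omega z + w \bar z).
\]
The coupled-mode system \eqref{cme} with $b=\bar a$ is exactly $a'=f(a)$.
The map $\Lambda$ is real-linear and satisfies $\Lambda^2=\kappa^2$.

We introduce the energy
\[
E(z) = 2\Omega|z|^2 + w(z^2+\bar z^2) - 3\sigma|z|^4 .
\]
Since $f = \frac{i}{2n}\partial_{\bar z}E$, the differential of $E$
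satisfies $dE(z)f(z)=0$. Moreover,
\[
f(z) + z^2 \Lambda(1/z)
= \frac in \Big( 2\Omega z + w\bar z + \frac{wz^2}{\bar z} - 3\sigma|z|^2z \Big)
= \frac{iE(z)}{n\bar z},
\]
which we write in the form
\begin{equation}
\label{identity}
-\frac{f(z)}{z^2} = \Lambda\Big(\frac1z\Big) - \frac{iE(z)}{n|z|^2}\,\frac1z,
\qquad z\neq0 .
\end{equation}

We need two facts. One period of \eqref{A-equation} is approximately an
Euler step for $a'=f(a)$ (Lemma \ref{lemma-period}), and the reciprocal
of the homoclinic orbit is a sum of two exponentials (Lemma
\ref{lemma-orbit}), as the example \eqref{explicit} suggests.

\begin{lemma}
\label{lemma-period}
Fix $R>0$. For small $\delta$ and all $|z|\le R$, the solution of
\eqref{A-equation} with $A(0)=z$ exists on $[0,2\pi]$ and satisfies
$A(x) = z+{\rm O}(\delta|z|)$ there. The period map $P(z)=A(2\pi)$ is
continuous, and
\begin{equation}
\label{Euler}
P(z) = z + \delta f(z) + {\rm O}(\delta^2|z|).
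\end{equation}
\end{lemma}

\begin{proof}
We have $F(x,0)=0$, and $F(x,\cdot)$ has a Lipschitz constant $\ell$,
independent of $x$, on the disc of radius $2R$. If $e^{\ell\delta}<2$,
Gronwall's inequality shows that the solution stays in this disc on
$[0,2\pi]$, depends continuously on $z$, and satisfies $|A(x)|\le2|z|$.
Hence $|A(x)-z|\le 2\ell\delta|z|$. Replacing $A(x)$ by $z$ in
$P(z) = z+\epsilon\int_0^{2\pi}F(x,A(x))\,dx$ gives \eqref{Euler} with an
error of at most $2\ell^2\delta^2|z|$.
\end{proof}

\begin{lemma}
\label{lemma-orbit}
Let $a$ be a non-zero solution of $a'=f(a)$ which tends to zero as
$|y|\to\infty$. There is a basis $c_+,c_-$ of $\mathbb{C}$ over
$\mathbb{R}$ such that $\Lambda c_\pm = \pm\kappa c_\pm$ and
\begin{equation}
\label{reciprocal}
\frac{1}{a(y)} = e^{\kappa y} c_+ + e^{-\kappa y} c_- .
\end{equation}
\end{lemma}

\begin{proof}
By uniqueness, $a$ never vanishes. The energy $E(a)$ is constant and
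tends to zero, so it is zero. Thus \eqref{identity} gives
$(1/a)' = \Lambda(1/a)$. Since $\Lambda^2=\kappa^2$, the vectors
$c_\pm = \frac12(1\pm\kappa^{-1}\Lambda)(1/a(0))$ satisfy
$\Lambda c_\pm=\pm\kappa c_\pm$, and \eqref{reciprocal} follows. Neither
vector is zero, because $|1/a|\to\infty$ at both ends. They belong to
different eigenvalues and so are independent.
\end{proof}

\section{Shooting method for gap solitons}

Guided by \eqref{reciprocal}, we introduce real coordinates $(s,t)$ and a
rescaled energy $h$ by
\begin{equation}
\label{coordinates}
\frac1z = e^{s}(c_+ + t c_-), \qquad h = e^{2s} E(z).
\end{equation}
These are continuous functions of $z$ wherever $1/z$ has a positive
$c_+$-component. We work in the set
\[
D = \{ z : \; s\ge-1, \; |t|\le1 \},
\]
on which $C^{-1}e^{-s}\le|z|\le Ce^{-s}$. In particular, $D$ is bounded
and Lemma \ref{lemma-period} applies to it. The point $a(y)$ has
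$s=\kappa y$, $t=e^{-2\kappa y}$ and $h=0$, so it lies in $D$ for $y\ge0$.

While $h$ is small, the period map shifts $s$, contracts $t$ and expands
$h$ (Lemma \ref{lemma-step}). The expansion allows us to select a real
initial value for which $h$ stays small forever (Lemma
\ref{lemma-shooting}). Theorem \ref{theorem-main} then follows by summing
the errors in $s$ and $t$.

\begin{lemma}
\label{lemma-step}
There is $M>0$ such that the following holds for all small $\delta$. If
$z\in D$ and $|h|\le M\delta$, then $\tilde z=P(z)$ belongs to $D$, and
the values of $s$, $t$, $h$ at $\tilde z$ satisfy
\begin{gather}
\label{step}
\tilde s = s+\kappa\delta+{\rm O}(\delta^2), \qquad
\tilde t = e^{-2\kappa\delta}\,t+{\rm O}(\delta^2), \\
\label{exit}
\pm\tilde h > M\delta \quad \mbox{if} \quad h=\pm M\delta .
\end{gather}
\end{lemma}

\begin{proof}
We have $dE(z)f(z)=0$, $dE(z)={\rm O}(|z|)$ and $f(z)={\rm O}(|z|)$ on
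$D$. Hence \eqref{Euler} and Taylor's formula give
$E(\tilde z)-E(z) = {\rm O}(\delta^2|z|^2)$. In other words, there is
$K>0$ such that, for all $z\in D$,
\begin{equation}
\label{energy-step}
e^{2s}E(\tilde z) = h + r, \qquad |r|\le K\delta^2 .
\end{equation}
We fix $M=K/\kappa$ and assume $|h|\le M\delta$, so that
$E(z)/|z|^2={\rm O}(\delta)$. By \eqref{Euler} and \eqref{identity},
\[
\frac{1}{\tilde z}
= \frac1z - \delta\frac{f(z)}{z^2} + {\rm O}\Big(\frac{\delta^2}{|z|}\Big)
= e^s\left[ (1+\kappa\delta)c_+ + (1-\kappa\delta)t c_- + {\rm O}(\delta^2) \right].
\]
Comparing components gives \eqref{step}. For small $\delta$ it follows
that $\tilde s>s$ and $|\tilde t|<1$, so $\tilde z\in D$. Finally,
\eqref{step} and \eqref{energy-step} give
\[
\tilde h = e^{2(\tilde s-s)}(h+r) = h + 2\kappa\delta h + r + {\rm O}(\delta^3).
\]
If $h=\pm M\delta$, the term $2\kappa\delta h=\pm2K\delta^2$ dominates
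$r+{\rm O}(\delta^3)$, which proves \eqref{exit}.
\end{proof}

\begin{lemma}
\label{lemma-shooting}
For every small $\delta$ there is a real $z_0\in D$ with
$s(z_0)={\rm O}(\delta)$ such that all iterates $z_j=P^j(z_0)$, $j\ge0$,
lie in $D$ and satisfy $|h(z_j)|\le M\delta$.
\end{lemma}

\begin{proof}
Let $J=[-M\delta,M\delta]$. The side $t=1$ of $D$ consists of the points
$z=e^{-s}a(0)$, which are real by Definition \ref{definition-orbit}. For
real $z$ we have $E(z)=2(\Omega+w)z^2-3\sigma z^4$. Since $E(a(0))=0$, on
this side
\begin{equation}
\label{initial}
h = 2(\Omega+w)\,|a(0)|^2\,(1-e^{-2s}),
\end{equation}
where $\Omega+w\ne0$. So the points of this side with $h\in J$ form a
compact interval $I_0\subset\mathbb{R}$, with $h(I_0)=J$ and
$s={\rm O}(\delta)$ on $I_0$.

We construct compact intervals $I_0\supset I_1\supset\cdots$ such that
\[
P^j(I_j)\subset D, \qquad h(P^j(I_j))=J .
\]
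Suppose that $I_j$ is given. By Lemma \ref{lemma-step},
$P^{j+1}(I_j)\subset D$, and the continuous function $h\circ P^{j+1}$
takes a value above $M\delta$ and a value below $-M\delta$ on $I_j$. The
two compact subsets of $I_j$ on which it equals $M\delta$ and $-M\delta$
are therefore non-empty. Choose a closest pair of points, one from each
subset, and let $I_{j+1}$ be the interval between them. By the
intermediate value theorem, $h\circ P^{j+1}$ maps $I_{j+1}$ exactly onto
$J$. Any $z_0\in\bigcap_j I_j$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem-main}]
Let $(s_j,t_j)$ be the coordinates of the points $z_j$ of Lemma
\ref{lemma-shooting}, and let $y_j=j\delta$. We iterate \eqref{step},
starting from $s_0={\rm O}(\delta)$ and $t_0=1$. Since
$\sum_{l\ge0}e^{-2\kappa\delta l}={\rm O}(\delta^{-1})$, we obtain
\[
s_j = \kappa y_j + {\rm O}\big(\delta(1+y_j)\big), \qquad
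t_j = e^{-2\kappa y_j} + {\rm O}(\delta).
\]
The leading terms are the coordinates of $a(y_j)$. The function
$t\mapsto(c_++tc_-)^{-1}$ is bounded and Lipschitz on $[-1,1]$, and
$|e^\xi-1|\le|\xi|e^{|\xi|}$. Hence, for small $\delta$,
\[
|z_j-a(y_j)| \le C\delta(1+y_j)\,e^{-(\kappa-C\delta)y_j}
\le C'\delta\, e^{-\mu y_j}.
\]
By Lemma \ref{lemma-period} and periodicity, the solution of
\eqref{A-equation} with $A(0)=z_0$ exists for all $x\ge0$ and equals
$z_j+{\rm O}(\delta|z_j|)$ on $[2\pi j,2\pi(j+1)]$. On the same interval
$a(\epsilon x)=a(y_j)+{\rm O}(\delta e^{-\kappa y_j})$, because $a$ and
$a'=f(a)$ are ${\rm O}(e^{-\kappa|y|})$ by \eqref{reciprocal}. Therefore
\begin{equation}
\label{A-bound}
|A(x)-a(\epsilon x)| \le C\epsilon\, e^{-\mu\epsilon x}, \qquad x\ge0 .
\end{equation}

Let $u$ be the real solution of \eqref{u-equation} given by
\eqref{amplitude}. Since $z_0$ is real, $u'(0)=0$ and $u(0)=2z_0\neq0$.
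As $W$ is even, the even extension of $u$ solves \eqref{u-equation} on
$\mathbb{R}$. The function $U_{\rm app}$ is also even, by Definition
\ref{definition-orbit}. Thus \eqref{A-bound} gives \eqref{main-bound} for
$U=\sqrt\epsilon\,u$.

By \eqref{amplitude} and \eqref{A-bound}, $u$ and $u'$ are
${\rm O}(e^{-\mu\epsilon|x|})$. Every derivative of $W$ is bounded, so
repeated differentiation of \eqref{u-equation} gives the same estimate
for each derivative of $u$. Hence $U$, and with it $\hat U$, is a
Schwartz function.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corollary-norms}]
Let $v=\epsilon^{-1/2}(U-U_{\rm app})$. By \eqref{amplitude} and
\eqref{A-bound}, $v$ and $v'$ are
${\rm O}(\epsilon e^{-\mu\epsilon|x|})$. The same estimate holds for the
right-hand side of
\[
v''+\frac{n^2}{4}v = -\epsilon(\Omega+W-\sigma u^2)u
- 2\epsilon\,{\rm Re}\left[ (ina'+\epsilon a'')(\epsilon x)\,e^{inx/2} \right]
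\]
and for each of its derivatives. By induction it holds for each
derivative of $v$, so $\|v\|_{H^m}\le C_m\epsilon^{1/2}$. This is the
first bound. The second follows from the Cauchy--Schwarz inequality and
Plancherel's theorem with $m>q+\frac12$.
\end{proof}

\section{Shooting method for odd solitons and non-smooth potentials}

For a reversible homoclinic orbit, the relation $E(a(0))=0$ reads
$3\sigma a(0)^2=2(\Omega+w)$ and forces $\sigma w>0$. Conversely,
\eqref{explicit} supplies such an orbit when $\sigma$ and $w$ are
positive, and reversing the signs of $\sigma$, $w$, $\Omega$ and $y$
supplies one when both are negative. If $\sigma w<0$, take a reversible
orbit of the system with $-w$ in place of $w$ and multiply its component
$a$ by $i$. The result is a decaying solution of $a'=f(a)$ with
$a(-y)=-\bar a(y)$. These orbits persist as well.

\begin{proposition}
Theorem \ref{theorem-main} and Corollary \ref{corollary-norms} hold, with
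an odd solution $U$, for every non-zero solution $(a,\bar a)$ of
\eqref{cme} which tends to zero at infinity and satisfies
$a(-y)=-\bar a(y)$.
\end{proposition}

\begin{proof}
Lemmas \ref{lemma-period}--\ref{lemma-step} do not use the symmetry of
$a$. In Lemma \ref{lemma-shooting}, the side $t=1$ now lies on the
imaginary axis, and the factor $\Omega+w$ in \eqref{initial} becomes
$\Omega-w\neq0$. Hence $z_0$ is imaginary, $u(0)=0$ and $u'(0)\ne0$. The
odd extension of $u$ solves \eqref{u-equation}, and $U_{\rm app}$ is odd.
The estimates are unchanged.
\end{proof}

\begin{remark}
Derivatives of $W$ were used only to estimate higher derivatives of $u$.
If $W$ is merely continuous, the same proof gives a solution
$U\in C^2(\mathbb{R})$ which satisfies \eqref{main-bound}.
\end{remark}

\begin{remark}
The argument depends on \eqref{stationary} being an ordinary differential
equation. It does not replace the Lyapunov--Schmidt reductions of
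\cite{DPS,DU} in two dimensions.
\end{remark}

\end{document}
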